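\documentclass[a4paper,11pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kr}{\lceil k/r\rceil}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\pagestyle{plain}
\title{On the Alphabets of Locally Repairable Codes via Incidence Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Westerb\"ack, Freij-Hollanti, Ernvall and Hollanti asked for which parameters a locally repairable code (LRC) can meet the generalized Singleton bound, and how large an alphabet their matroids require. We show that the answer to the first question depends on the characteristic of the field, however large the field is. For every prime $p$ there are infinitely many parameter sets, all of dimension $13$ and locality $4$, for which the bound is met over a field of characteristic $p$ and size $O(n^4)$, while every linear code over every prime field misses it by a constant fraction of the length $n$. The codes are built from the flags of a projective plane, and the obstruction is of Szemer\'edi--Trotter type.

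For the second question, we extend the field size bound of Gopi, Guruswami and Yekhanin from linear codes to all almost affine codes. Some of the matroids therefore need alphabets of size $2^{\Omega(\sqrt n)}$, even when nonlinear codes are allowed and the local distance is two.
\end{abstract}

\section{Introduction}

A distributed storage system should survive many simultaneous failures, and it should repair a few failures by reading only a few nodes. An LRC with parameters $(n,k,d,r,\delta)$ serves both purposes. It has length $n$, dimension $k$ and minimum distance $d$, and each symbol lies in a short local code of distance at least $\delta$. These parameters are constrained by a Singleton-type bound, and a code that meets the bound is called \emph{perfect}.

Westerb\"ack, Freij-Hollanti, Ernvall and Hollanti \cite{WFEH} showed that the parameters of a linear or almost affine code depend only on its matroid. They constructed matroids with good parameters and represented them over every sufficiently large field. Their paper ends with two problems. The first is to decide when perfect LRCs exist in the range
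\begin{equation}\label{eq:open}
\kr-1\le a<b,\qquad a=r\kr-k,\qquad b=(r+\delta-1)\left\lceil\frac{n}{r+\delta-1}\right\rceil-n .
\end{equation}
The second is the conjecture that their matroids are representable over fields of size polynomial in $n$.

Our main result is that the first problem has no answer that is uniform over large fields. In the range \eqref{eq:open}, the locality sets of a perfect code may have to overlap in about $b$ symbols. If $\delta$ is much larger than $r$, a locality set can share far more symbols than its dimension. The overlaps then form a dense incidence configuration, and whether it exists depends on the characteristic.

\subsection{Related work}

The bound is due to Gopalan \emph{et al.} \cite{GHSY} for $\delta=2$ and to Prakash \emph{et al.} \cite{PKLK} in general. Its attainability was studied in \cite{song,wang,WFEH,pollanen,cai}, and Tamo and Barg \cite{TB} attained it over small fields for many parameters. The closest work to Section~\ref{sec:perfect} is that of Khabbazian and M\'edard \cite{KM}. They reduce the case $\delta=2$ to an extremal problem for multigraphs, in which the field plays no role. We use the same kind of overlap graph. We know of no earlier parameters for which a perfect LRC exists over arbitrarily large fields of one characteristic but over no field of another.

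Two ingredients of that section have known antecedents. Evaluation codes on flag varieties were studied by Rodier \cite{rodier}. That algebraic graphs over $\mathbb C$ without $4$-cycles are sparser than incidence graphs of finite planes is known from Elekes and Szab\'o \cite{ES} and from \cite{CGS}. We need a variant in which many subspaces may share a point, and we derive it from the regularity lemma of \cite{FGLNP}.

When the locality sets are disjoint, a representation of a matroid from \cite{WFEH} is a maximally recoverable LRC; see \cite{BG} for a survey. Gopi, Guruswami and Yekhanin \cite{GGY} proved a lower bound on the field size of such linear codes, which already contradicts the conjecture when $\delta$ grows with $n$. Constructions matching it for certain parameters are in \cite{CMST,GG}, and Kane, Lovett and Rao \cite{KLR} proved exponential bounds for grid-like overlaps. The proof in \cite{GGY} chooses a random hyperplane in the space of syndromes, and a nonlinear code has no such space. We keep its second-moment idea and replace the hyperplane by a family of commuting projections.

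\subsection{Contributions and organization}

Section~\ref{sec:prelim} fixes the notation. The results are as follows.
\begin{enumerate}[(i)]
\item Theorem~\ref{thm:main} gives parameters in the range \eqref{eq:open} for which perfect linear LRCs exist in a prescribed characteristic, but in only finitely many characteristics altogether.
\item Corollary~\ref{cor:prime} shows that the best relative distance over prime fields can be smaller, by a constant, than that over binary extension fields.
\item Theorem~\ref{thm:alphabet} bounds the alphabet of every almost affine maximally recoverable LRC from below. Corollary~\ref{cor:alphabet} deduces that the conjecture fails for almost affine codes, also for $\delta=2$.
\end{enumerate}
We do not decide whether perfect LRCs themselves can require superpolynomial alphabets. The longer proofs are collected in the Appendix.

\section{Preliminaries}\label{sec:prelim}

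\subsection{Parameters $(n,k,d,r,\delta)$ and perfect codes}

Let $C\subseteq\mathbb A^n$ have $|\mathbb A|^k$ words, and write $C_X$ for its projection to $X\subseteq[n]$. A \emph{locality set} is a set $S$ with $|S|\le r+\delta-1$ such that distinct words of $C_S$ differ in at least $\delta$ positions. The code is an LRC if the locality sets cover $[n]$. Linear LRCs satisfy \cite{PKLK}
\begin{equation}\label{eq:singleton}
d\le n-k+1-(\kr-1)(\delta-1),
\end{equation}
and so do almost affine ones \cite{WFEH}. The code is \emph{perfect} if equality holds.

\subsection{Almost affine codes and the matroids $M(F_1,\dots,F_m;k;\rho)$}

Put $q=|\mathbb A|\geq 2$. The code $C$ is \emph{almost affine} if $\rho(X)=\log_q|C_X|$ is an integer for every $X$. Then $\rho$ is the rank function of a matroid, which $C$ \emph{represents}. Fixing the symbols on a set $P$ to those of some codeword gives an almost affine representation of the contraction by $P$ \cite{SA}.

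We recall the construction of \cite{WFEH}. Let $F_1,\dots,F_m$ cover a set $E$, and write $F_I=\bigcup_{i\in I}F_i$. Choose integers $0<\rho(F_i)<|F_i|$ and put $\eta_i=|F_i|-\rho(F_i)$. Assume that $k\le|E|-\sum_i\eta_i$, and that each $F_j$ meets the union of the other sets in fewer than $\rho(F_j)$ elements. The independent sets of $M(F_1,\dots,F_m;k;\rho)$ are the sets $X$ with
\begin{equation}\label{eq:indep}
|X|\le k\qquad\text{and}\qquad |X\cap F_I|\le|F_I|-\sum_{i\in I}\eta_i\quad\text{for all }I\subseteq[m].
\end{equation}
This matroid has $r=\max_i\rho(F_i)$ and $\delta=1+\min_i\eta_i$.

\subsection{Semialgebraic relations}

A relation on $\mathbb R^D$ is \emph{semialgebraic} if it is defined by a finite Boolean combination of polynomial equations and inequalities. Two disjoint sets $P,Q$ form a \emph{homogeneous} pair if either all or none of the pairs in $P\times Q$ are related.

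\begin{thm}[\cite{FGLNP}]\label{thm:regularity}
Fix a symmetric semialgebraic relation on $\mathbb R^D$ and $\varepsilon>0$. For every sufficiently large $t$, each finite set of at least $t$ points has a partition into $t$ parts, with sizes differing by at most one, in which all but an $\varepsilon$-fraction of the pairs of parts are homogeneous.
\end{thm}

We also use the Lefschetz principle \cite[Section 2.2]{marker}. A first-order sentence about fields that is false in $\mathbb C$ is false in every algebraically closed field whose characteristic lies outside some finite set of primes.

\section{Perfect LRCs and the Characteristic of the Field}\label{sec:perfect}

\subsection{The parameters and the main theorem}

Throughout this section $s$ is a prime power, and
\begin{equation}\label{eq:params}
\begin{gathered}
m=2(s^2+s+1),\qquad b=(s+1)(s^2+s+1),\qquad \delta\ge2m^2,\\
k=13,\qquad r=4,\qquad n=m(\delta+3)-b .
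\end{gathered}
\end{equation}
Note that $m\ge14$, $(m/2)^{3/2}\le b\le m^2$ and $n\ge m^3$. The number $b$ agrees with that in \eqref{eq:open}, and $a=3=\kr-1$. So these parameters lie in the open range. The bound \eqref{eq:singleton} reads
\[
d\le d^*:=n-3\delta-9 .
\]

\begin{thm}\label{thm:main}
Let the parameters be as in \eqref{eq:params}.
\begin{enumerate}[(i)]
\item A perfect linear LRC exists over every finite field that contains $\F_s$ and has at least $26n^4$ elements.
\item If $s$ exceeds an absolute constant, there is a finite set $\mathcal P_s$ of primes, independent of $\delta$, with the following property. If the characteristic of $\F$ is not in $\mathcal P_s$, or if $|\F|<\delta$, then every linear LRC over $\F$ has
\[
d\le d^*-\delta/m .
\]
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor:prime}
For every prime $p$ there are $\varepsilon>0$ and infinitely many pairs $(n,\delta)$ such that, for $k=13$ and $r=4$, a perfect linear LRC exists over a field of characteristic $p$ and size $O(n^4)$, while every linear LRC over every prime field has $d\le d^*-\varepsilon n$.
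\end{corollary}

\begin{proof}
Fix a large power $s$ of $p$, and let $\delta\geq 2m^2$ exceed every element of $\mathcal P_s$. Each prime field then satisfies one of the two hypotheses in (ii). Since $n\le2m\delta$, we may take $\varepsilon=1/(2m^2)$.
\end{proof}

\subsection{Construction from the flags of a projective plane}

Let $\F$ be a field as in Theorem~\ref{thm:main}(i). A \emph{flag} is a pair $(p,\ell)$ consisting of a point and a line of $\mathrm{PG}(2,\F)$ with $p\in\ell$. For a point $p$ of the subplane $\mathrm{PG}(2,s)$, let $L_p$ be the set of all flags with point $p$. For a line $\ell$ of the subplane, let $L_\ell$ be the set of all flags with line $\ell$. We call these $m$ sets \emph{pencils}.

Each pencil is a projective line over $\F$. Two distinct pencils meet only when they are $L_p$ and $L_\ell$ with $p\in\ell$, and they then share the single flag $(p,\ell)$. So the intersection graph of the pencils is the incidence graph of $\mathrm{PG}(2,s)$. It has $b$ edges and no cycle shorter than six.

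In each pencil $L$ choose a set $S_L$ of $\delta+3$ flags that includes the $s+1$ flags shared with other pencils. The union $E$ of these sets has $n$ elements, and $E\cap L=S_L$. Fix homogeneous coordinates for each flag in $E$.

Let $\mathcal W$ be the space of polynomials that are homogeneous of degree three in the point coordinates $X$ and of degree three in the line coordinates $Y$. For $Z\subseteq E$, let $\lambda(Z)$ be the dimension of the space of evaluations of $\mathcal W$ on $Z$. A member of $\mathcal W$ restricts to a binary cubic on each pencil. It therefore vanishes on the whole pencil or has at most three zeros there.

\begin{lemma}\label{lem:flags}
Consider $j\le4$ pencils, among which $e$ pairs meet, and let $U$ be the union of their sets $S_L$.
\begin{enumerate}[(i)]
\item $\lambda(U)\ge4j-e$.
\item If $j=3$ and $Z\subseteq E\setminus U$ has $e+1$ elements, then $\lambda(U\cup Z)\ge13$.
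\end{enumerate}
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Call a subset of $E$ a \emph{test set} if it is a union of four sets $S_L$, or a set $U\cup Z$ as in Lemma~\ref{lem:flags}(ii). Among four pencils at most three pairs meet, so every test set has $\lambda\ge13$. There are fewer than $m^4+m^3n^3\le2n^4$ test sets.

In each test set choose $13$ flags $z_1,\dots,z_{13}$ with independent evaluation functionals. Then $\det(f_i(z_j))$ is a nonzero polynomial of degree $13$ in the coefficients of $f_1,\dots,f_{13}\in\mathcal W$. The product of these determinants has degree less than $26n^4\le|\F|$, so some choice of the $f_i$ makes it nonzero. Let $C$ be the code spanned by their evaluations on $E$. It has dimension $13$, and no nonzero codeword vanishes on a test set. Each $S_L$ is a locality set, because a nonzero cubic has at least $\delta$ nonzero values on it.

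Suppose that a codeword has $3\delta+10$ zeros. If it vanishes on four pencils, it vanishes on a test set. If it vanishes on at most two, it has at most $2(\delta+3)+3m<3\delta+10$ zeros, which is impossible. If it vanishes on exactly three, their union $U$ in $E$ has $3\delta+9-e$ elements. There are then $e+1$ further zeros, and the codeword again vanishes on a test set. So it is zero, and $d\ge d^*$.
\end{proof}

\subsection{A structure theorem for codes close to the bound}

\begin{definition}\label{def:arr}
An \emph{arrangement} of order $w\geq 4$ over $\F$ consists of subspaces $V_1,\dots,V_w$ of $\F^{13}$, a graph $\Gamma$ on $[w]$, and a label $x_{ij}$ for each edge, such that
\begin{enumerate}[(i)]
\item each $V_i$ has dimension four, and any four of them span $\F^{13}$;
\item $\Gamma$ is simple and has no $4$-cycle;
\item $0\ne x_{ij}\in V_i\cap V_j$, and no cycle of $\Gamma$ has all its labels proportional.
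\end{enumerate}
\end{definition}

\begin{thm}\label{thm:structure}
Suppose that a linear LRC over $\F$ with the parameters \eqref{eq:params} has $d>d^*-\delta/m$. Then $|\F|\ge\delta$, and there is an arrangement over $\F$ of order $w$, with $m-3\le w\le m$, that has at least $b-11m$ edges.
\end{thm}

\begin{proof}
See the Appendix.
\end{proof}

The theorem makes no assumption on how the locality sets are chosen or how they overlap. Dense arrangements are excluded by the next lemma.

\begin{lemma}\label{lem:sparse}
For all sufficiently large $w$, an arrangement of order $w$ over $\mathbb C$ has at most $w^{3/2}/4$ edges.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $s$ so large that Lemma~\ref{lem:sparse} applies to all $w\ge m-3$ and that $b-11m>m^{3/2}/4$. The latter is possible because $b\ge m^{3/2}/\sqrt8$.

Only finitely many graphs are involved, so the existence of an arrangement as in Theorem~\ref{thm:structure} is expressed by a first-order sentence that depends only on $s$. By Lemma~\ref{lem:sparse}, this sentence is false in $\mathbb C$. It is therefore false in all algebraically closed fields whose characteristic lies outside a finite set $\mathcal P_s$. An arrangement over $\F$ extends to one over its algebraic closure, and Theorem~\ref{thm:structure} completes the proof.
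\end{proof}

\section{Alphabets of Almost Affine Representations}\label{sec:alphabet}

We now turn from the parameters of a code to its whole matroid. Let $F_1,\dots,F_g$ be disjoint sets of size $r+\delta-1$ and rank $r$, and let $k=gr-h$. We write $M_{g,r,\delta,h}$ for the resulting matroid $M(F_1,\dots,F_g;k;\rho)$. Its rank function is
\begin{equation}\label{eq:rank}
\rho(X)=\min\Big\{gr-h,\ \sum_{i=1}^g\min\{|X\cap F_i|,r\}\Big\}.
\end{equation}
Its representations are the maximally recoverable LRCs with $h$ global parities.

\begin{thm}\label{thm:alphabet}
Let $r,\delta\ge2$ and $2\le h\le g$, and put $j=\min\{\delta,h-1\}$. If an almost affine code over an alphabet of size $q$ represents $M_{g,r,\delta,h}$, then
\[
q\ge\left(\frac{g}{4(h-1)}-1\right)\binom{r+j-1}{j}.
\]
\end{thm}

\begin{proof}
See the Appendix.
\end{proof}

For linear codes this is, up to the factor four, the bound of \cite{GGY}.

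\begin{corollary}\label{cor:alphabet}
\leavevmode
\begin{enumerate}[(i)]
\item For infinitely many $n$, there is a matroid $M(F_1,\dots,F_m;k;\rho)$ on $n$ elements with disjoint sets $F_i$ whose almost affine representations all have $q\ge2^{\sqrt n/4}$.
\item The same holds with $\delta=2$ and $q\ge2^{\sqrt n/6}$ if the sets may overlap.
\item For fixed $2\le h\le\delta+1$ and $g=r\to\infty$, the smallest alphabet of an almost affine representation of $M_{g,r,\delta,h}$ has size $\Theta(n^{h/2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $r=h=\delta+1$ and $g=8\delta$. Then $n=16\delta^2$ and $q\ge\binom{2\delta}{\delta}\ge2^\delta$.

For (ii), start from this matroid $M$, with ground set $E$. List $\delta-1$ copies of each $F_i$ and $h$ copies of $E$ as $G_1,\dots,G_w$, where $w=g(\delta-1)+h\le8\delta^2$. Add two new elements to each $G_i$ to obtain $G_i'$, and let $P$ be the set of all new elements. Put $\rho(G_i')=|G_i'|-1$ and $k'=|E\cup P|-w$. These data define a matroid $M'$ of the required form, with local distance two and at most $32\delta^2$ elements.

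By \eqref{eq:indep} and Hall's theorem, the bases of $M'$ are the complements of the transversals of $(G_i')$. The transversals that avoid $P$ are the $w$-subsets of $E$ with at least $\delta-1$ elements in each $F_i$. These are the complements of the bases of $M$. Hence $M=M'/P$, and every representation of $M'$ has $q\ge2^\delta$.

For (iii), Theorem~\ref{thm:alphabet} gives $q=\Omega(r^h)$. By \cite[Theorem 1.3]{GG}, a linear representation exists over the field of size $q_0^{\min\{h,r\}}$ for every prime power $q_0\ge\max\{g+1,r+\delta-2\}$. This gives $q=O(r^h)$, and $n=\Theta(r^2)$.
\end{proof}

\section{Conclusions}

The existence of a perfect LRC over a given large field is not determined by matroid considerations. There are parameters for which perfect linear codes exist over binary extension fields, while all linear codes over prime fields stay a constant fraction of the length below the bound. In addition, nonlinear almost affine codes do not rescue the conjecture on polynomial alphabets.

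The results have clear limits. Theorem~\ref{thm:main} concerns linear codes, needs $\delta$ much larger than $r$, and does not determine $\mathcal P_s$. We do not know whether some parameters admit a perfect matroid but no perfect code over any alphabet. Theorem~\ref{thm:alphabet} concerns codes that represent a prescribed matroid. Whether meeting \eqref{eq:singleton} alone can force a superpolynomial alphabet remains open.

\appendix

\begin{proof}[\bf Proof of Lemma~\ref{lem:flags}]
(i) Add the pencils one at a time. By point--line duality we may assume that the next pencil is $L_p$. Suppose that it meets $e'$ of the at most three earlier pencils.

For each earlier pencil disjoint from $L_p$, there is a linear form in $X$ that vanishes on it but not at $p$. For $L_{p'}$ take a line through $p'$ that misses $p$. For $L_\ell$ with $p\notin\ell$, take the equation of $\ell$. For each earlier $L_\ell$ with $p\in\ell$, take a linear form in $Y$ that vanishes at $\ell$ but not on all of $L_p$.

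Multiply these forms, and raise the degree in $X$ to three with factors that are nonzero at $p$. Then multiply by an arbitrary form in $Y$ of degree $3-e'$. The resulting members of $\mathcal W$ vanish on the earlier pencils, and their restrictions to $L_p$ span a space of dimension $4-e'$. Since $|S_{L_p}|\ge4$, the value of $\lambda$ increases by at least $4-e'$. Summing gives (i).

(ii) Here $e\le2$. By (i), it suffices to find, for each $z=(p,\ell)\in Z$, a member of $\mathcal W$ that is nonzero at $z$ and vanishes on the rest of $U\cup Z$.

Let $A$ consist of the points that index pencils among the three, and let $B$ consist of the lines that do. Since $z$ lies on none of these pencils, $p\notin A$ and $\ell\notin B$. If $e>0$, both kinds of pencil occur, and by duality we may assume that $A=\{p_1,p_2\}$ and $B=\{\ell_0\}$. For each other flag $(p',\ell')\in Z$, add $\ell'$ to $B$ if $\ell'\ne\ell$. Otherwise add $p'$ to $A$; in this case $p'\ne p$.

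Now $|B|\le3$, so a product of three linear forms in $Y$ vanishes on $B$ but not at $\ell$. The same argument applies to $A$ unless $|A|=4$. In that case $e=2$, so $p_1,p_2\in\ell_0\ne\ell$, and the two added points $p',p''$ lie on $\ell$. One of $p_1,p_2$, say $p_1$, is not on $\ell$. The line through $p_1$ and $p'$ then misses $p$, so three lines missing $p$ still cover $A$. The product of the two cubics is the required polynomial.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:structure}]
Let $v_1,\dots,v_n\in\F^{13}$ be the columns of a generator matrix. A nonzero codeword vanishes on any set of columns that spans a proper subspace. By hypothesis, therefore,
\begin{equation}\label{eq:few}
\text{a proper subspace contains fewer than $3\delta+9+\delta/m$ columns.}
\end{equation}

For each nonzero column choose a locality set $S$ containing it, and discard any zero columns from $S$. Let $V(S)$ be the span of its columns. Suppose that a subspace $W$ does not contain $V(S)$. The functionals vanishing on $W$ then give a nonzero code on $S$ of distance at least $\delta$. By the Singleton bound,
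\begin{equation}\label{eq:increment}
1\le\dim(W+V(S))-\dim W\le|\{x\in S:v_x\notin W\}|-\delta+1 .
\end{equation}
In particular $|S|\ge\delta$ and $\dim V(S)\le4$, and such a subspace $W$ contains at most three columns of $S$.

Choose $S_1,\dots,S_t$ so that the spaces $V_i=V(S_i)$ are the distinct maximal members of the family of all $V(S)$. Every column lies in some $V_i$, so $t\ge4$. For $i\ne j$ we have $V_i\not\subseteq V_j$, and hence $|S_i\cap S_j|\le3$.

\emph{The number of sets is $m$.} If $t>m$, then
\[
(m+1)\delta-3\binom{m+1}{2}\le n\le m(\delta+3).
\]
This gives $\delta\le(3m^2+9m)/2<2m^2$, a contradiction. If $t<m$, assign each column to some $V_i$ that contains it. The three largest classes span at most $12$ dimensions, and their total size is at least
\[
\frac{3n}{m-1}\ge3\delta+\frac{3(\delta-b)}{m-1}\ge3\delta+\frac{3\delta}{2m}\ge3\delta+9+\frac\delta m .
\]
This contradicts \eqref{eq:few}. So $t=m$.

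\emph{Almost all sets are MDS.} Any four sets $S_i$ cover at least $4\delta-18$ columns. By \eqref{eq:few}, any four of the $V_i$ span $\F^{13}$. Hence at most three of them have dimension below four. Renumber so that $V_1,\dots,V_w$ are those of dimension four, where $w\ge m-3$.

For $i\le w$, \eqref{eq:increment} shows that $|S_i|=\delta+3$ and that any four columns of $S_i$ are independent. Fix two of these columns. Each of the $|\F|+1$ hyperplanes of $V_i$ through them contains at most one further column of $S_i$. Thus $|\F|\ge\delta$.

\emph{There are many overlaps.} For $J\subseteq[w]$ put
\[
\omega(J)=\sum_{i\in J}|S_i|-\Big|\bigcup_{i\in J}S_i\Big| .
\]
Each $S_i$ with $i>w$ has at least $\delta-3(m-1)$ elements that lie in no other set. Therefore
\[
m(\delta+3)-b=n\ge w(\delta+3)-\omega([w])+(m-w)(\delta+3-3m),
\]
and so $\omega([w])\ge b-9m$.

Let $|J|=4$. None of the four spaces lies in the sum of the other three, since together they span $13$ dimensions. Applying \eqref{eq:increment} to them in turn gives
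\[
13\le\Big|\bigcup_{i\in J}S_i\Big|-4(\delta-1)=16-\omega(J).
\]
Thus $\omega(J)\le3$.

\emph{The graph.} For each coordinate $x$, place a tree on the vertex set $\{i\le w:x\in S_i\}$, and label its edges by $v_x$. Together these trees form a multigraph on $[w]$ with $\omega([w])$ edges. A set $J$ spans at most $\omega(J)$ of these edges, so any four vertices span at most three.

In particular, there is no $4$-cycle. A double edge can occur only in a component with at most three vertices, since otherwise it would extend to a connected set of four vertices with four edges. Each such small component has at most three edges. Delete the edges of all of them, which removes fewer than $2m$ edges. What remains is a simple graph with at least $b-11m$ edges.

Finally, no $S_i$ with $i\le w$ contains two proportional columns. So trees with proportional labels are vertex-disjoint, and no cycle has all its labels proportional.
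\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:sparse}]
Represent each $V_i$ by a complex $13\times4$ basis matrix, viewed as a point of $\mathbb R^{104}$. These points are distinct by Definition~\ref{def:arr}(i). Call two matrices related if all $8\times8$ minors of their concatenation vanish. This is a fixed semialgebraic relation, and it holds for $V_i,V_j$ exactly when $V_i\cap V_j\ne0$.

Apply Theorem~\ref{thm:regularity} with $\varepsilon=1/50$ and a fixed $t\ge50$. Each part has at most $2w/t$ elements. Call an ordered pair of parts \emph{bad} if the parts coincide or the pair is not homogeneous. There are at most $t^2/25$ bad pairs. Every edge of $\Gamma$ lies either in a bad pair or in a completely related pair.

\emph{Completely related pairs.} Let $(P,Q)$ be such a pair. Let $ij$ and $i'j'$ be disjoint edges, with $i,i'\in P$ and $j,j'\in Q$, and with labels $x$ and $y$. We claim that $x$ and $y$ are proportional.

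Choose nonzero vectors $u\in V_i\cap V_{j'}$ and $z\in V_{i'}\cap V_j$. The kernel of the addition map $V_i\oplus V_{i'}\oplus V_j\oplus V_{j'}\to\mathbb C^{13}$ contains
\[
(x,0,-x,0),\qquad(0,y,0,-y),\qquad(u,0,0,-u),\qquad(0,z,-z,0).
\]
A linear relation among these, with coefficients $c_1,\dots,c_4$, gives $c_1x=-c_3u=c_2y$. If $x$ and $y$ are not proportional, then $c_1=c_2=0$ and hence $c_3=c_4=0$. The kernel would have dimension at least four, and the four spaces would span at most $12$ dimensions. This proves the claim.

Now fix one edge between $P$ and $Q$. At most $|P|+|Q|$ edges between the parts share an endpoint with it. The others have proportional labels and so form a forest. The pair thus contains at most $2(|P|+|Q|)\le8w/t$ edges. All completely related pairs together contain at most $4tw$ edges.

\emph{Bad pairs.} For a vertex $v$ and a part $P$, let $d_P(v)$ be the number of neighbours of $v$ in $P$. Two vertices have at most one common neighbour, so
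\[
\sum_{v,P}d_P(v)\big(d_P(v)-1\big)\le\sum_P|P|^2\le\frac{2w^2}{t}.
\]
There are at most $2tw/25$ choices of $(v,P)$ for which the part of $v$ forms a bad pair with $P$. By the Cauchy--Schwarz inequality, the sum of $d_P(v)$ over these choices is at most
\[
\frac{2tw}{25}+\sqrt{\frac{2tw}{25}\cdot\frac{2w^2}{t}}=\frac{2tw}{25}+\frac25w^{3/2}.
\]
This sum counts each edge in a bad pair twice.

Altogether $\Gamma$ has at most $w^{3/2}/5+5tw$ edges. Since $t$ is fixed, this is at most $w^{3/2}/4$ for large $w$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:alphabet}]
Let $C$ be the code, and put $C_i=C_{F_i}$. Since $gr-h\ge r$, each $C_i$ has $q^r$ words, and any $r$ of its coordinates determine a word. In particular it has distance $\delta$. The code $C$ has density $q^{-h}$ in $\Omega=C_1\times\dots\times C_g$. By \eqref{eq:rank}, two codewords that agree outside a set $Z$ are equal whenever
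\begin{equation}\label{eq:erase}
\sum_{i=1}^g\max\{0,|Z\cap F_i|-\delta+1\}\le h .
\end{equation}

We work with real functions on $\Omega$, with the inner product given by the uniform probability measure. Put $\varphi=q^h1_C$ and $\psi=\varphi-1$. Then $\psi$ has mean zero and $\|\psi\|^2\le q^h$.

For each $i$, let $\mathcal T_i$ be the family of $\delta$-subsets of $F_i$ that contain a fixed set of size $\delta-j$. It has $\tau=\binom{r+j-1}{j}$ members, and the union of any two has at most $\delta+j\le\delta-1+h$ elements.

For $T\in\mathcal T_i$, partition $\Omega$ into classes of words that agree outside $T$. Each class has $q$ elements. Let $P_T$ be the orthogonal projection that averages a function over these classes. Put
\[
B_i=\frac1\tau\sum_{T\in\mathcal T_i}P_T,
\]
and let $\Pi_i$ be the orthogonal projection onto the range of the symmetric operator $B_i$. Then $\Pi_i$ is a polynomial in $B_i$ without constant term. Operators with different indices $i$ act on different factors of $\Omega$, so they commute.

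\emph{An upper bound.} Let $J\subseteq[g]$ have $h$ elements, and choose $T_i\in\mathcal T_i$ for $i\in J$. The product of the $P_{T_i}$ averages over classes of size $q^h$. By \eqref{eq:erase}, each class contains at most one codeword, and by the density of $C$ it contains exactly one. The product therefore sends $\varphi$ to $1$ and $\psi$ to $0$.

Averaging over the $T_i$ gives $\prod_{i\in J}B_i\psi=0$, and hence $\prod_{i\in J}\Pi_i\psi=0$. In the joint eigenspace decomposition of $\Pi_1,\dots,\Pi_g$, the function $\psi$ thus has no component on which $h$ or more of them act as the identity. Consequently
\begin{equation}\label{eq:upper}
\sum_{i=1}^g\|\Pi_i\psi\|^2\le(h-1)\|\psi\|^2\le(h-1)q^h .
\end{equation}

\emph{A lower bound.} Let $N_T$ be the union of the classes of $P_T$ that meet $C$. By \eqref{eq:erase}, each such class contains one codeword. So $P_T\varphi=q^{h-1}1_{N_T}$, and $N_T$ has density $q^{1-h}$.

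For distinct $T,T'\in\mathcal T_i$ we have $N_T\cap N_{T'}=C$. Indeed, suppose that a word of $\Omega$ agrees with $c\in C$ outside $T$ and with $c'\in C$ outside $T'$. Then $c=c'$ by \eqref{eq:erase}. The word now differs from $c$ only in $T\cap T'$, which has fewer than $\delta$ elements, so it equals $c$. It follows that
\[
\langle\varphi,P_T\varphi\rangle=\|P_T\varphi\|^2=q^{h-1},\qquad\langle P_T\varphi,P_{T'}\varphi\rangle=q^{h-2}.
\]
Since $B_i$ fixes constants and preserves means, we obtain
\[
\langle\psi,B_i\psi\rangle=q^{h-1}-1\ge\tfrac12q^{h-1},\qquad\|B_i\psi\|^2\le\|B_i\varphi\|^2\le q^{h-2}\Big(1+\frac q\tau\Big).
\]
Moreover $\langle\psi,B_i\psi\rangle=\langle\Pi_i\psi,B_i\psi\rangle$. The Cauchy--Schwarz inequality therefore gives
\[
\|\Pi_i\psi\|^2\ge\frac{q^h\,\tau}{4(q+\tau)} .
\]
Together with \eqref{eq:upper}, this yields $g\tau\le4(h-1)(q+\tau)$, which is the stated bound.
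\end{proof}

\end{document}
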